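\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\tp}{{\mathrm{top}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
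\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ad}{Ad}

\title{Self-Extensions for Reduced Enveloping Algebras of Type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every simple $\gl_n$-module in characteristic $p$ is a module for a reduced enveloping algebra $U_\chi(\gl_n)$. It has been known since the 1980s that these modules have no self-extensions when $\chi=0$, and that they usually do have self-extensions when $\chi$ is regular nilpotent. Here we find the dividing line: some simple $U_\chi(\gl_n)$-module has a non-split self-extension if and only if the closure of the coadjoint orbit of $\chi$ contains an orbit of codimension two. There is no restriction on $n$, on $p$, or on the central character.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The representation theory of a reductive Lie algebra $\g$ in characteristic $p$ is governed by a family of finite dimensional algebras $U_\chi(\g)$, one for each $\chi\in\g^*$. A basic invariant of such an algebra is its $\Ext^1$-quiver. This paper is about the loops in that quiver, which record the self-extensions of simple modules.

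In \cite{And}, Andersen showed that there are no loops when $\chi=0$, apart from an exception in type $C$ for $p=2$. At the other extreme, Friedlander and Parshall \cite[Theorem 4.3]{FP} showed that, for $\chi$ regular nilpotent, there is a loop at every non-projective simple module. For subregular $\chi$, extensions between distinct simple modules were studied by Jantzen \cite{J2}. This is surveyed in \cite[\S3]{BF}. These results leave open the question of which $\chi$ behave like $\chi=0$. Here we answer that question for the general linear Lie algebra.

\begin{theorem}\label{th:main}
Let $\g=\gl_n(k)$, where $k$ is algebraically closed of characteristic $p>0$. Fix $e\in\g$ and set $\chi(x)=\tr(ex)$. The following are equivalent.
\begin{enumerate}
\item $\Ext^1_{U_\chi(\g)}(L,L)=0$ for every simple $U_\chi(\g)$-module $L$.
\item Whenever $e$ has a Jordan block of size $m\geq 2$, it also has a Jordan block of size $m-1$ with the same eigenvalue.
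\item The closure of the conjugacy class of $e$ contains no conjugacy class of codimension two.
\end{enumerate}
\end{theorem}

\noindent The vanishing is a special case of a bound. If $e$ is nilpotent of Jordan type $\mu_1\geq\mu_2\geq\cdots$, then every simple module satisfies
\[
\dim\Ext^1_{U_\chi(\g)}(L,L)\leq\sum_{j\geq1} j\,\max(\mu_j-\mu_{j+1}-1,\,0),
\]
see Theorem \ref{th:bound}. We also show that, for any nilpotent $\chi$, all loops disappear on passing to the quotient by a regular central character (Theorem \ref{th:regular}). For subregular $\chi$ this last statement is contained in work of Gordon and Rumynin \cite{GR}.

The proof uses the grading on $U_\chi(\g)$ that comes from a decomposition of $e$ into Jordan blocks. We first use a categorical action of $\widehat{\fsl}_p$ to show that every self-extension has degree zero. It can therefore be restricted to any face of the convex hull of the degrees of $L$. On a face, the center of a smaller general linear Lie algebra acts through a polynomial with coefficients in the dual numbers. These polynomials determine the extension, and they divide one another according to the way the Jordan blocks embed in one another. When condition (2) holds, this leaves them no room to move.

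The Kleshchev--Martin conjecture asks the analogous question for symmetric groups. It was recently proved by Boehmler and Marczinzik, and their argument was extended by Brundan, Savage and Webster \cite{BSW2} to cyclotomic KLR algebras of type $A^{(1)}_{l}$, $l\geq 2$, whose highest weight is a sum of distinct fundamental weights. For nilpotent $e$, condition (2) says exactly that $\mu$ is such a weight. Their theorem does not apply to our categories, which have level zero, but two of our tools appear in that story. Pushing a counterexample to the end of an $\fsl_2$-string is a method of Geranios, Kleshchev and Morotti \cite{GKM}, and the action of central polynomials on a self-extension is the main invariant in the argument presented in \cite{BSW2}.

We do not compute $\dim\Ext^1(L,L)$ for each individual $L$, and we do not treat reductive Lie algebras outside of type $A$.

\section{Preliminaries}

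Fix an algebraically closed field $k$ of characteristic $p>0$ and a vector space $V$ of dimension $n\geq1$. Let $\g=\gl(V)$, fix $e\in\g$, and set $\chi(x)=\tr(ex)$. All modules are finite dimensional over $k$.

\subsection{Jordan types and gaps}

Let $\mu=(\mu_1\geq\cdots\geq\mu_r>0)$ be a partition, with conjugate $\mu'$. Set $\mu_{r+1}=0$.

\begin{definition}
A {\bf gap} of $\mu$ is an integer $m$ with $1\leq m<\mu_1$ which is not a part of $\mu$. Let
\[
\gamma(\mu)=\sum_{j=1}^r j\,\max(\mu_j-\mu_{j+1}-1,\,0).
\]
\end{definition}

Thus $m$ is a gap if and only if $\mu'_m=\mu'_{m+1}\neq0$, and $\gamma(\mu)=0$ if and only if $\mu$ has no gaps.

\begin{lemma}\label{lem:codim}
Conditions (2) and (3) of Theorem \ref{th:main} are equivalent.
\end{lemma}

\begin{proof}
The element $e$ has one Jordan type $\mu$ for each eigenvalue, and the dimension of its centralizer is the sum of the numbers $\sum_j(\mu'_j)^2$. The classes in the closure of its class are obtained by lowering these partitions in dominance order, which amounts to repeatedly moving a box from a column $j$ to a column $i<j$. One such move lowers the dimension of the class by $2(\mu'_i-\mu'_j+1)\geq 2$, with equality only if the two columns have the same length. Conversely, if some non-zero column length is repeated, we can move a box from the last column of that length to the first. So there is a class of codimension two exactly when one of the Jordan types has a gap.
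\end{proof}

\subsection{Reduced enveloping algebras}

For a restricted subalgebra $\mathfrak a\subset\g$, let $U_\chi(\mathfrak a)$ be the quotient of $U(\mathfrak a)$ by the relations $x^p-x^{[p]}=\chi(x)^p$. Write $U_\chi=U_\chi(\g)$. We need two standard results, due respectively to Kac--Weisfeiler and Friedlander--Parshall \cite{FP}, and to Premet \cite{Pr}. Both can be found in \cite[\S7]{J1}, under hypotheses which $GL_n$ satisfies for all $p$.

\begin{theorem}\label{th:known} $\mbox{}$
\begin{enumerate}
\item Let $V=\bigoplus_c V^c$ be the generalized eigenspace decomposition for $e$, and let $\chi_c\in\gl(V^c)^*$ correspond to the nilpotent operator $(e-c)|_{V^c}$. Then $U_\chi$ is Morita equivalent to $\bigotimes_c U_{\chi_c}(\gl(V^c))$.
\item If the conjugacy class of $e$ has dimension $2d$, then every $U_\chi$-module has dimension divisible by $p^d$.
\end{enumerate}
\end{theorem}

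For simple modules over a tensor product of algebras, the K\"unneth formula gives $\Ext^1(\boxtimes_c L_c,\boxtimes_c L_c)\cong\bigoplus_c\Ext^1(L_c,L_c)$. So it is enough to prove Theorem \ref{th:main} for nilpotent $e$, and \emph{from now on $e$ is nilpotent}.

For a subspace $W\subset V$, set
\[
\p_W=\{x\in\g\mid xW\subset W\},\qquad \n_W=\{x\in\g\mid xV\subset W,\ xW=0\}.
\]
Then $\p_W/\n_W=\gl(W)\oplus\gl(V/W)$, and this acts on the invariants $M^{\n_W}$ of any $\g$-module $M$.

\subsection{The Capelli determinant}

Choose a basis of $V$, with matrix units $x_{ij}\in\g$, and set $y_{ij}=\delta_{ij}(t+j-1)-x_{ij}$. Define
\[
C_V(t)=\sum_{w\in S_n}\sgn(w)\,y_{w(1),1}\,y_{w(2),2}\cdots y_{w(n),n}\ \in U(\g)[t].
\]
This is monic of degree $n$, and the coefficient of $t^{n-1}$ is $\binom n2-\sum_j x_{jj}$. The coefficients are $GL(V)$-invariant. See \cite[\S7.1]{Mol} for characteristic zero; the general case follows since they are defined over $\Z$. In particular they are central, and do not depend on the basis.

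\begin{lemma}\label{lem:capelli}
Let $V=W\oplus Z$. If a vector $v$ in a $\g$-module is killed by $\n_W$, then
\[
C_V(t)v=C_W(t)\,C_Z(t+\dim W)\,v.
\]
\end{lemma}

\begin{proof}
Use a basis of $W$ followed by a basis of $Z$. For $j>\dim W$, each $x_{ij}$ lies either in $\n_W$ or in $\gl(Z)$, and the latter preserves the space of $\n_W$-invariants. These columns act first, so only permutations preserving the two parts of the basis contribute.
\end{proof}

\subsection{Induced modules}\label{ss:induced}

Fix a flag $0=K_0\subsetneq K_1\subsetneq\cdots\subsetneq K_\ell=V$ with stabilizer $\p$. For $x\in\p$ let $\tr_j(x)$ be its trace on $K_j/K_{j-1}$. If the scalars $\la_1,\ldots,\la_\ell$ satisfy
\begin{equation}\label{eq:pchar}
\sum_j(\la_j^p-\la_j)\tr_j(x)^p=\chi(x)^p\quad\text{for all }x\in\p,
\end{equation}
then $\sum_j\la_j\tr_j$ defines a rank one $U_\chi(\p)$-module. Let $Z(\la)$ be the induced $U_\chi$-module. It has rank $p^{\dim\g/\p}$.

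In \S\ref{sec:gaps} we use this construction over a commutative $k$-algebra $R$, with $\chi$ and the $\la_j$ taking values in $R$. By the PBW theorem $Z(\la)$ is then free over $R$, and the next lemma holds with the same proof. Let $\Omega=\sum_{i,j}x_{ij}\otimes x_{ji}$.

\begin{lemma}\label{lem:casimir}
The module $V\otimes Z(\la)$ has an $\Omega$-stable filtration whose $j$-th layer is induced from $(K_j/K_{j-1})\otimes\la$. On this layer $\Omega$ acts by $\la_j-\dim K_{j-1}$.
\end{lemma}

\begin{proof}
By the tensor identity, $V\otimes Z(\la)$ is induced from $V\otimes\la$, and we filter it by the submodules generated by $K_j\otimes 1$. Choose a basis $(v_a)$ adapted to the flag, and take $v_a\in K_j\setminus K_{j-1}$. Then
\[
\Omega(v_a\otimes1)=\sum_b v_b\otimes x_{ab}1=\la_j\,v_a\otimes1+\sum_{v_b\in K_{j-1}}\big(x_{ab}(v_b\otimes 1)-v_a\otimes1\big).
\]
The lemma follows because $\Omega$ commutes with $\g$.
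\end{proof}

Now take the complete flag given by a basis in which $e$ is in upper triangular Jordan form. Then \eqref{eq:pchar} says $\la\in\Fp^n$, and the $Z(\la)$ are the baby Verma modules. Every simple $U_\chi$-module is a quotient of one of them. By Lemma \ref{lem:capelli}, $C_V(t)$ acts on $Z(\la)$ by $\prod_j\big(t-(\la_j-j+1)\big)$.

\begin{definition}
The {\bf content} of a simple module $L$ is the vector $c(L)=(c_i)_{i\in\Fp}$ such that $C_V(t)$ acts on $L$ by $\prod_i(t-i)^{c_i}$.
\end{definition}

Write $\delta_i$, for $i\in\Fp$, for the standard basis of $\Z^{\Fp}$. The following is well known, but we include a proof since we allow all $p$.

\begin{lemma}\label{lem:steinberg}
For each $i\in\Fp$ there is a unique simple module of content $n\delta_i$, and it is projective.
\end{lemma}

\begin{proof}
There is a unique $\la$ with $\la_j-j+1=i$ for all $j$. Replacing $e$ by $se$ for $s\in k$ puts $Z(\la)$ in an algebraic family. At $s=0$ it is a Steinberg module, so is simple. Simplicity is an open condition, and for $s\neq 0$ the element $se$ is conjugate to $e$ by a diagonal matrix. Hence $Z(\la)$ is simple, of dimension $p^N$ where $N=\binom n2$.

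The regular $U_\chi$-module has a filtration in which each baby Verma module occurs $p^N$ times. So the direct factor of $U_\chi$ on which $C_V(t)$ has generalized eigenvalue $(t-i)^n$ has dimension $p^{2N}$, and must be a matrix algebra.
\end{proof}

\subsection{Gradings}\label{ss:gradings}

Fix a decomposition $V=V_1\oplus\cdots\oplus V_r$ into Jordan blocks for $e$, with $\dim V_b=\mu_b$. This makes $V$ and $\g$ into $\Z^r$-graded spaces. Since $\chi$ vanishes outside of degree zero, $U_\chi$ is a $\Z^r$-graded algebra. Let $\cC$ be the category of graded $U_\chi$-modules with degree preserving maps, and write $\langle\nu\rangle$ for the shift by $\nu\in\Z^r$.

As for any finite dimensional algebra graded by a lattice (see \cite{GG} and \cite[\S11]{J1}), the simple objects of $\cC$ are simple as ungraded modules, each simple module has a grading which is unique up to shift, and
\begin{equation}\label{eq:extsum}
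\Ext^1_{U_\chi}(L,L)=\bigoplus_{\nu\in\Z^r}\Ext^1_\cC(L,L\langle\nu\rangle).
\end{equation}

\section{The graded category}

The goal of this section is to show that only $\nu=0$ contributes to \eqref{eq:extsum}.

\subsection{The categorical action}

Consider the endofunctors $F=V\otimes-$ and $E=V^*\otimes-$ of $\cC$. By Lemma \ref{lem:casimir}, all eigenvalues of $\Omega$ on $F$ lie in $\Fp$. Let $F=\bigoplus_{i\in\Fp}F_i$ be the generalized eigenspace decomposition, and $E=\bigoplus_i E_i$ the adjoint decomposition. The same lemma shows that $F_i$ adds $\delta_{i+1}-\delta_i$ to the content, so by adjunction $E_i$ subtracts this vector. For $L$ simple, let
\[
\ph_i(L)=\max\{m\mid F_i^mL\neq0\},\qquad\eps_i(L)=\max\{m\mid E_i^mL\neq0\}.
\]

The functors $E$ and $F$ carry the standard action of the degenerate Heisenberg category of central charge zero. It is built from $\Omega$, the tensor flip, evaluation and coevaluation, all of which preserve degree. By \cite[Theorem A]{BSW1} it gives a categorical action on $\cC$ of the derived affine algebra $\widehat{\fsl}_p{}'$ (we interchange their $E$ and $F$; see also \cite{NZ}). Together with \cite[Lemma 5.13 and Proposition 5.20]{CR}, this gives the following.

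\begin{theorem}\cite{BSW1,CR}\label{th:action} The functors $E_i$ and $F_i$ are exact and biadjoint, and make $\mathbb{C}\otimes K_0(\cC)$ into an integrable $\widehat{\fsl}_p{}'$-module. For each simple $L\in\cC$:
\begin{itemize}
\item The simple coroot $h_i$ acts on $[L]$ by $\ph_i(L)-\eps_i(L)$.
\item $F_i^{\ph_i(L)}L$ is a direct sum of $\ph_i(L)!$ copies of a simple object $F_i^{\max}L$.
\item $E_i^{\eps_i(L)}L$ is a direct sum of $\eps_i(L)!$ copies of a simple object $E_i^{\max}L$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:reach}
For any simple $L,L'\in\cC$, some shift of $L'$ is a composition factor of $F^NL$ for some $N$.
\end{lemma}

\begin{proof}
We can ignore gradings. The $\g$-module $\Hom_k(L,L')$ is restricted, and its tensor product with $L$ surjects onto $L'$. So $L'$ is a composition factor of $D\otimes L$ for a simple restricted module $D$. Any such $D$ comes from a simple rational $GL(V)$-module, which we can make polynomial by twisting with a power of $\det^p$. Thus $D$ is a subquotient of some $V^{\otimes N}$.
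\end{proof}

\begin{lemma}\label{lem:weight}
If $L\in\cC$ is simple of content $c$, then $\ph_i(L)-\eps_i(L)=c_i-c_{i+1}$.
\end{lemma}

\begin{proof}
Passing from $L$ to a composition factor of $F_jL$ subtracts the $(i,j)$ entry of the Cartan matrix from both sides. By Lemma \ref{lem:reach}, it is therefore enough to treat one $L$, and we take $c=n\delta_0$. Contents have non-negative entries, so $\ph_i(L)=0$ for $i\neq0$ and $\ph_0(L)\leq n$. The quotient $\bigwedge^nV\otimes L$ of $F^nL$ has content $n\delta_1$, which forces $F_0^nL\neq0$. Hence $\ph_0(L)=n$. In the same way, $\eps_{-1}(L)=n$ and all other $\eps_i(L)$ vanish.
\end{proof}

In particular $\sum_ih_i$ acts by zero. So the action on the Grothendieck group factors through the loop algebra $\fsl_p(\mathbb C)[s^{\pm1}]$, and the $\fsl_p(\mathbb C)$-weight of $[L]$ is $c(L)$.

\subsection{Extremal modules}

The next proof is a standard argument about extremal vectors in level zero, compare \cite{AK}.

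\begin{proposition}\label{prop:extremal}
Let $\cS$ be a non-empty set of isomorphism classes of simple objects of $\cC$ which is closed under all $E_i^{\max}$ and $F_i^{\max}$. Then $\cS$ contains a projective $U_\chi$-module.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:weight}, applying either $E_i^{\max}$ or $F_i^{\max}$ to $L$ increases $\sum_jc_j^2$ by $2\eps_i(L)\ph_i(L)$. This sum is at most $n^2$. Let $\cS_0\subset\cS$ be the subset where it is largest. Then $\cS_0$ is closed under the same operations, and $\eps_i(L)\ph_i(L)=0$ for all $L\in\cS_0$ and all $i$. This has two consequences for $L\in\cS_0$:
\begin{itemize}
\item The reflection $r_i=\exp(F_i)\exp(-E_i)\exp(F_i)$ sends $[L]$ to $\pm[L']$ for some $L'\in\cS_0$.
\item If $h_i$ acts on $[L]$ by a non-negative integer, then $E_i[L]=0$.
\end{itemize}
For each real root $\alpha$, some product of the $r_j$ conjugates the $\alpha$ root space to the span of some $E_i$, and conjugates $\alpha^\vee$ to $h_i$. Therefore the $\alpha$ root space kills $[L]$ whenever $\langle c(L),\alpha^\vee\rangle\geq0$.

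Fix $L\in\cS_0$, and list the elements of $\Fp$ in an order for which the entries of $c(L)$ weakly decrease. Let $i$ be the first one. This order defines a triangular decomposition $\fsl_p(\mathbb C)=\n^-\oplus\mathfrak h\oplus\n^+$, and we have shown that $\n^+[s^{\pm1}]$ kills $[L]$. By the PBW theorem, every weight of the submodule generated by $[L]$ is at most $c(L)$ in the corresponding dominance order. By Lemmas \ref{lem:steinberg} and \ref{lem:reach}, $n\delta_i$ is one of those weights. So $c(L)=n\delta_i$, and $L$ is projective by Lemma \ref{lem:steinberg}.
\end{proof}

\subsection{Extensions of non-zero degree}

\begin{lemma}\label{lem:persist}
Fix $\nu\neq0$. The set of simple $L\in\cC$ with $\Ext^1_\cC(L,L\langle\nu\rangle)\neq0$ is closed under $E_i^{\max}$ and $F_i^{\max}$.
\end{lemma}

\begin{proof}
The two cases are symmetric, so we only consider $L_0=F_i^{\max}L$. Write $\ph=\ph_i(L)$, and choose a non-split sequence
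\[
0\to L\langle\nu\rangle\to M\to L\to0.
\]
Assume that $\Ext^1_\cC(L_0,L_0\langle\nu\rangle)=0$. Then $F_i^\ph M\to F_i^\ph L$ has a section. The adjoint of this section is a map $E_i^\ph F_i^\ph L\to M$ whose composition with $M\to L$ is non-zero. Since the sequence does not split, that map is surjective. Applying $F_i^\ph$ shows that $L_0\langle\nu\rangle$ is a composition factor of $F_i^\ph E_i^\ph L_0$. But $[L_0]$ is a weight vector killed by $F_i$, so $[F_i^\ph E_i^\ph L_0]$ is a multiple of $[L_0]$. As $L_0\langle\nu\rangle\not\cong L_0$, this is a contradiction.
\end{proof}

\begin{theorem}\label{th:degreezero}
For every simple $L\in\cC$ and every $\nu\neq0$, $\Ext^1_\cC(L,L\langle\nu\rangle)=0$.
\end{theorem}

\begin{proof}
The set in Lemma \ref{lem:persist} contains no projective module, so it is empty by Proposition \ref{prop:extremal}.
\end{proof}

\section{Face polynomials}

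Fix a simple $U_\chi$-module $L$ and an exact sequence $0\to L\to M\to L\to0$ of $U_\chi$-modules. Let $A=k[z]/(z^2)$, and let $z$ act on $M$ as the composition $M\to L\to M$. Then $M$ is free over $A$, and $M/zM=L$.

\subsection{Definition}

Consider any $\Z$-grading of $V$ by $e$-stable subspaces. This grades $\g$ and $U_\chi$. For a graded module $N$, let $N^\tp$ be its non-zero component of highest degree. The statement about $L$ in the next lemma is the usual argument for Smith's theorem \cite{Sm}.

\begin{lemma}\label{lem:top}
The module $M$ has a compatible grading in which $z$ has degree zero. Furthermore, $L^\tp$ is a simple $\g_0$-module, and $M^\tp=M^{\g_{>0}}$ is a free $A$-module with $M^\tp/zM^\tp=L^\tp$.
\end{lemma}

\begin{proof}
Refine the grading of $V$ to a decomposition into Jordan blocks. The decomposition in \S\ref{ss:gradings} was arbitrary, so the first statement follows from \eqref{eq:extsum} and Theorem \ref{th:degreezero}. If $v\in L$ is non-zero, homogeneous and killed by $\g_{>0}$, then $L=U(\g_{<0})U(\g_0)v$. So $v$ lies in $L^\tp$ and generates it over $\g_0$. Thus $L^\tp=L^{\g_{>0}}$ is simple. The statements about $M$ follow by looking at the exact sequence one degree at a time.
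\end{proof}

Call $W\subset V$ a {\bf summand} if $V=W\oplus W'$ with both $W$ and $W'$ stable under $e$. Putting $W$ in degree one and $W'$ in degree zero gives $\g_{>0}=\n_W$, so Lemma \ref{lem:top} describes $M^{\n_W}$. By Schur's lemma, every $A$-linear $\g_0$-endomorphism of $M^{\n_W}$ is multiplication by an element of $A$.

\begin{definition}
The {\bf face polynomial} of a summand $W$ is the polynomial $P_W(t)\in A[t]$ by which $C_W(t)$ acts on $M^{\n_W}$.
\end{definition}

This is monic of degree $\dim W$, does not depend on $W'$, and modulo $z$ depends only on $L$. Its $z$-coefficient is a linear function of the class of $M$ in $\Ext^1_{U_\chi}(L,L)$. To see this, identify $M$ with $A\otimes L$ as a graded $A$-module and write the action as $\rho_0+z\rho_1$. Then $\rho_1$ is a cocycle representing $M$, and the $z$-coefficient is $\rho_1(C_W(t))$ restricted to $L^\tp$.

\begin{lemma}\label{lem:trace}
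The coefficient of $t^{\dim W-1}$ in $P_W$ lies in $k$.
\end{lemma}

\begin{proof}
Let $h\in\g$ be the projection onto $W$ along $W'$. Up to a constant, the coefficient in question is $-a$, where $h$ acts on $M^{\n_W}$ by $a\in A$. We have $h^{[p]}=h$ and $\chi(h)=\tr(e|_W)=0$. So $a=a^p$, and this lies in $k$.
\end{proof}

\subsection{Compatibility with embeddings}

\begin{proposition}\label{prop:divide}
Let $W$ be a summand, and let $V=Y\oplus Y'$ with $Y$ and $Y'$ stable under $e$. If $W\cap Y'=0$, then $P_W$ divides $P_Y$ in $A[t]$.
\end{proposition}

\begin{proof}
Put $Y$ in degree one and $Y'$ in degree zero, so that $\p_{Y'}=\g_{\leq0}$. Grade $M$ as in Lemma \ref{lem:top}, and let $\pi\colon M\to M^\tp=M^{\n_Y}$ be the projection. Writing $x_0$ for the degree zero part of $x$,
\begin{equation}\label{eq:pi}
\pi(xv)=x_0\,\pi(v)\quad\text{for all }x\in\p_{Y'}\text{ and }v\in M.
\end{equation}

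Let $K=M^{\n_W}$. This is stable under $A$ and $\p_W$ and has non-zero image in $L$, so it generates $M$. Choose a subspace $Z$, not necessarily $e$-stable, with $V=W\oplus Z\oplus Y'$, and set $\tilde Y=W\oplus Z$. Each element of $\g$ is the sum of one that kills $Y'$ and one that kills $\tilde Y$. Hence $\g=\p_{Y'}+\p_W$, and $M=U(\p_{Y'})K$ by the PBW theorem. By \eqref{eq:pi}, $\pi(K)$ generates $M^\tp$ over $\g_0$. So we can choose $v\in K$ with $\pi(v)\notin zM$.

Regard $\gl(\tilde Y)$ as a subalgebra of $\p_{Y'}$, acting by zero on $Y'$. The map $x\mapsto x_0$ restricts to the isomorphism $\gl(\tilde Y)\to\gl(Y)$ coming from $\tilde Y\cong V/Y'\cong Y$, so \eqref{eq:pi} gives
\[
\pi\big(C_{\tilde Y}(t)v\big)=P_Y(t)\,\pi(v).
\]
On the other hand $v$ is killed by $\Hom(Z,W)\subset\n_W$, so Lemma \ref{lem:capelli} applied to $\gl(\tilde Y)$ gives
\[
\pi\big(C_{\tilde Y}(t)v\big)=P_W(t)\,\pi\big(C_Z(t+\dim W)v\big).
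\]
Since $M^\tp$ is free over $A$, there is an $A$-linear map $M^\tp\to A$ sending $\pi(v)$ to $1$. Applying it to these two equations proves the result.
\end{proof}

Return to the decomposition $V=V_1\oplus\cdots\oplus V_r$. For $S\subset\{1,\ldots,r\}$, write $V_S=\bigoplus_{b\in S}V_b$, $V'_S=\bigoplus_{b\notin S}V_b$, and $P_S=P_{V_S}$.

\begin{corollary}\label{cor:divide}
Fix $S\subset\{1,\ldots,r\}$.
\begin{enumerate}
\item If $a\notin S$, then $P_S$ divides $P_{S\cup\{a\}}$.
\item If $a,b\notin S$ and $\mu_b\leq\mu_a$, then $P_{S\cup\{b\}}$ divides $P_{S\cup\{a\}}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is a special case of Proposition \ref{prop:divide}. For (2) we can assume $a\neq b$. Choose an injection $\phi\colon V_b\to V_a$ commuting with $e$, and let
\[
W=V_S\oplus\{v+\phi(v)\mid v\in V_b\}.
\]
This is $e$-stable and complementary to $V'_{S\cup\{b\}}$. So $W$ is a summand and $P_W$ divides $P_{S\cup\{b\}}$. Both are monic of the same degree, so they are equal. Since $\phi$ is injective, $W\cap V'_{S\cup\{a\}}=0$, so $P_W$ also divides $P_{S\cup\{a\}}$.
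\end{proof}

\begin{remark}
Modulo $z$, part (2) compares the highest weights of $L$ for two orderings of the Jordan blocks. In characteristic zero, comparisons of this kind are familiar from the highest weight theory of finite $W$-algebras, see \cite{BK}. What matters here is that the divisibility holds over $A$.
\end{remark}

\subsection{A splitting criterion}

We begin with the case of a single Jordan block. Under restrictions on $p$ the next lemma is contained in \cite{MR}. We give a direct proof, by the classical Whittaker vector calculation, which works for all $p$.

\begin{lemma}\label{lem:regular}
Assume $e$ is regular nilpotent. Let $N$ be a $U_\chi$-module whose composition factors are all isomorphic, and on which the coefficients of $C_V(t)$ act by scalars in $k$. Then $N$ is semisimple.
\end{lemma}

\begin{proof}
We can assume $N$ is an extension of a simple module $D$ by itself. Choose the basis so that $e=\sum_jx_{j+1,j}$. Let $\fu$ consist of the strictly upper triangular matrices and $\fb$ of the lower triangular matrices. By Theorem \ref{th:known}(2), $D$ is a baby Verma module for $\fb$, so it is free over $U_\chi(\fu)$. The map $x\mapsto x-\chi(x)$ identifies the restricted enveloping algebra of $\fu$, which is local, with $U_\chi(\fu)$. So $D$ contains a non-zero vector on which $\fu$ acts by $\chi$, and by freeness it lifts to a vector $v\in N$ with the same property.

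Let $\fb_l$ be the span of the $x_{ij}$ with $i\geq j>l$, and set $N'=U(\fb_1)v$. Apply one term of $C_V(t)$ to $v$, working from the last column to the first. If $i<l$, then $x_{il}$ commutes with $\fb_l$. So, by descending induction on $l$, each factor $x_{il}$ with $i<l$ can be replaced by $\chi(x_{il})=\delta_{i+1,l}$. Only permutations with $w(l)\geq l-1$ for all $l$ survive, and if such a permutation has $w(1)=j$, then $w(l)=l-1$ for $2\leq l\leq j$. Collecting terms by $w(1)$,
\[
C_V(t)v=tQ_1(t)v-\sum_{j=1}^nx_{j1}Q_j(t)v,
\]
where $Q_j(t)\in U(\fb_j)[t]$ is monic of degree $n-j$. Since $x_{j1}$ commutes with $\fb_j$ and $C_V(t)$ acts by scalars,
\[
\sum_{j=1}^nQ_j(t)\,x_{j1}v\in N'[t].
\]
Taking the coefficients of $t^{n-1},t^{n-2},\ldots,1$ in turn shows that every $x_{j1}v$ lies in $N'$. The $x_{j1}$ span an ideal of $\fb$ complementary to $\fb_1$, so $N'$ is $\fb$-stable. Therefore $U(\g)v=U(\fb)v=N'$. This submodule surjects onto $D$ and has dimension at most $p^{\dim\fb_1}=\dim D$, so it splits the extension.
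\end{proof}

\begin{proposition}\label{prop:split}
If $P_{\{1,\ldots,b\}}\in k[t]$ for all $1\leq b\leq r$, then $M$ splits.
\end{proposition}

\begin{proof}
Put $V_b$ in degree $-b$, so that $\g_0=\bigoplus_b\gl(V_b)$ and $\g_{>0}$ contains each $\n_{V_{\{1,\ldots,b\}}}$. By Lemma \ref{lem:capelli}, as operators on $M^\tp$,
\[
P_{\{1,\ldots,b\}}(t)=P_{\{1,\ldots,b-1\}}(t)\;C_{V_b}(t+\mu_1+\cdots+\mu_{b-1}).
\]
Both face polynomials are monic elements of $k[t]$, so the coefficients of $C_{V_b}(t)$ act by scalars in $k$. Since $L^\tp$ is simple over $\g_0$, it is isotypic over $\gl(V_b)$. By Lemma \ref{lem:regular}, each $U_\chi(\gl(V_b))$ acts on $M^\tp$ through a matrix algebra, and hence so does $U_\chi(\g_0)$. Choose a $\g_0$-stable complement $N$ to $zM^\tp$ in $M^\tp$. The submodule $U(\g)N=U(\g_{<0})N$ surjects onto $L$, and it is proper because its top component is $N$. So it splits the extension.
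\end{proof}

\subsection{Bounds on self-extensions}

\begin{theorem}\label{th:bound}
If $e$ is nilpotent of Jordan type $\mu$, then $\dim\Ext^1_{U_\chi}(L,L)\leq\gamma(\mu)$ for every simple $U_\chi$-module $L$.
\end{theorem}

\begin{proof}
For each $b$, write $S=\{1,\ldots,b-1\}$, and join $S$ to $S\cup\{b\}$ by the sequence
\[
S,\quad S\cup\{r\},\quad S\cup\{r-1\},\quad\ldots,\quad S\cup\{b\}.
\]
By Corollary \ref{cor:divide}, each of the corresponding face polynomials divides the next. The quotients have degrees $\mu_j-\mu_{j+1}$, for $j=r,r-1,\ldots,b$. Concatenate these sequences to get $\emptyset=S_0,S_1,\ldots,S_N=\{1,\ldots,r\}$, and let $d_l=\deg P_{S_l}-\deg P_{S_{l-1}}$. The index $j$ is used once for each $b\leq j$, so
\[
\sum_{l=1}^N\max(d_l-1,0)=\gamma(\mu).
\]

Let $X_l\subset\Ext^1_{U_\chi}(L,L)$ be the subspace of classes for which $P_{S_0},\ldots,P_{S_l}$ all lie in $k[t]$. Then $X_0$ is the whole space, and $X_N=0$ by Proposition \ref{prop:split}. For a class in $X_{l-1}$, write
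\[
P_{S_l}=P_{S_{l-1}}\cdot(Q+zQ')\quad\text{with }Q,Q'\in k[t].
\]
The second factor is monic of degree $d_l$, and Lemma \ref{lem:trace} implies $\deg Q'\leq d_l-2$. The map sending a class to $Q'$ is linear on $X_{l-1}$, with kernel $X_l$. So $\dim X_{l-1}/X_l\leq\max(d_l-1,0)$, and summing over $l$ gives the result.
\end{proof}

Say $L$ has {\bf regular} central character if all entries of $c(L)$ are at most one.

\begin{theorem}\label{th:regular}
Assume $L$ has regular central character. If the coefficients of $C_V(t)$ act on $M$ by scalars in $k$, then $M$ splits.
\end{theorem}

\begin{proof}
The assumptions say that $P_V$ lies in $k[t]$ and has distinct roots. By Proposition \ref{prop:divide} each $P_S$ divides $P_V$, say $P_S=P+zP'$ and $P_V=(P+zP')(Q+zQ')$. Then $PQ'+P'Q=0$. Since $P$ and $Q$ are coprime and $\deg P'<\deg P$, this forces $P'=0$. Now apply Proposition \ref{prop:split}.
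\end{proof}

\section{Gaps and deformations}\label{sec:gaps}

It remains to produce a self-extension from a gap. We use simple modules of the smallest possible dimension. These were classified by Goodwin and Topley \cite{GT}, and their description of the one dimensional modules of the finite $W$-algebra explains why deformations should exist. We construct the deformations directly.

\subsection{Construction}\label{ss:construction}

\begin{proposition}\label{prop:exist}
If $\mu$ has a gap, then $\Ext^1_{U_\chi}(L,L)\neq0$ for some simple $L$.
\end{proposition}

\begin{proof}
Use the notation of \S\ref{ss:induced} for the flag $K_j=\ker e^j$, so $\ell=\mu_1$. Fix a Jordan basis, and let $H_j$ be the span of the basis vectors in $K_j\setminus K_{j-1}$. Then $\dim H_j=\mu'_j$. Let $m$ be a gap, so that $e\colon H_{m+1}\to H_m$ is an isomorphism of non-zero spaces. Let $f\in\g$ be its inverse on $H_m$, and zero on the other $H_j$. Then $f^2=0$, and $ef$ and $fe$ are the projections onto $H_m$ and $H_{m+1}$.

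Work over $R=k[\eta]/(\eta^{p+1})$. Set $g=1+\eta f$ and
\[
e'=g^{-1}eg=e+\eta(ef-fe)-\eta^2f,\qquad\chi'(x)=\tr(e'x).
\]
Since $\chi$ vanishes on $\p$ and $\eta^{2p}=0$, for $x\in\p$ we have
\[
\chi'(x)^p=\eta^p\tr_m(x)^p-\eta^p\tr_{m+1}(x)^p.
\]
So \eqref{eq:pchar} holds for $\chi'$ if we define $\la_j\in R$ by
\[
\la_j-\dim K_{j-1}=\begin{cases}1-\eta^p&\text{if }j=m,\\ \eta^p&\text{if }j=m+1,\\ 0&\text{otherwise.}\end{cases}
\]
Let $\tilde L=Z(\la)$ be the resulting $U_{\chi'}(R\otimes\g)$-module. The map $\Ad g$ is an isomorphism $U_{\chi'}(R\otimes\g)\to R\otimes U_\chi$ which is the identity modulo $\eta$, and we use it to view $\tilde L$ as a $U_\chi$-module.

The module $L=\tilde L/\eta\tilde L$ has dimension $p^d$, where $2d=n^2-\sum_j(\mu'_j)^2$ is the dimension of the class of $e$. It is simple by Theorem \ref{th:known}(2). As $\tilde L$ is free over $R$, all of its composition factors are isomorphic to $L$. So it suffices to show that $\tilde L$ is not a direct sum of copies of $L$.

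Let $Q(t)=t^{\ell-1}(t-1)$. By Lemma \ref{lem:casimir}, $Q(\Omega)$ kills $V\otimes L$. By the same lemma, for the $U_{\chi'}(R\otimes\g)$-module structure on $\tilde L$, there is a non-zero $R$-free subquotient of $V\otimes\tilde L$ on which $Q(\Omega)$ acts by $Q(1-\eta^p)=-\eta^p\neq0$. Since $\Omega$ is invariant, changing the module structure by $\Ad g$ only conjugates this operator by $g\otimes1$. Hence $Q(\Omega)$ does not kill $V\otimes\tilde L$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Conditions (2) and (3) are equivalent by Lemma \ref{lem:codim}. As explained after Theorem \ref{th:known}, to compare (1) and (2) we can assume $e$ is nilpotent. Then (2) says that $\mu$ has no gaps, so (2) implies (1) by Theorem \ref{th:bound}, and (1) implies (2) by Proposition \ref{prop:exist}.
\end{proof}

\begin{remark}
If $p\nmid n$, then $U_\chi(\gl_n)$ is a product of $p$ copies of $U_\chi(\fsl_n)$, so Theorem \ref{th:main} also holds for $\fsl_n$.
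\end{remark}

\subsection{Examples}

First we show that Theorem \ref{th:regular} fails for singular central characters. Take $n=2p$ and $\mu=(2,\ldots,2)$, and apply \S\ref{ss:construction} with $m=1$. By Lemma \ref{lem:capelli}, $C_V(t)$ acts on $\tilde L$ by
\[
\prod_{i\in\Fp}(t-\la_1+i)\prod_{i\in\Fp}(t-\la_2+i)=(t^p-t-\eta^p)(t^p-t+\eta^p)=(t^p-t)^2.
\]
So $L$ has a non-split self-extension on which the coefficients of $C_V(t)$ act by scalars.

Next we give a family where Theorem \ref{th:bound} is sharp. Assume that $(\mu_2,\mu_3,\ldots)$ has no gaps and that $d=\mu_1-\mu_2$ satisfies $2\leq d<p$. Then $\gamma(\mu)=d-1$. The space $V/K_{\mu_2}$ has dimension $d$, and $e$ acts on it as a regular nilpotent. Let $D$ be a simple module with regular central character for the corresponding reduced enveloping algebra of $\gl_d$. Its block is Morita equivalent to the coinvariant algebra of $S_d$ by \cite{MR}, so $\dim\Ext^1(D,D)=d-1$.

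Inflate to the stabilizer of $K_1\subset\cdots\subset K_{\mu_2}$ and induce to $\g$. This functor is exact, and by Theorem \ref{th:known}(2) it takes $D$ to a simple module $L$. By Lemma \ref{lem:regular}, the Capelli determinant of $\gl_d$ does not act by scalars on any non-split self-extension of $D$. By Lemma \ref{lem:capelli}, $C_V(t)$ then does not act by scalars on the induced module, which is therefore non-split. So $\Ext^1(D,D)$ embeds in $\Ext^1_{U_\chi}(L,L)$, and the latter has dimension exactly $\gamma(\mu)$. In particular, if $e$ is subregular, $n\geq4$ and $p>n-2$, then the largest number of loops at a vertex of the quiver of $U_\chi$ is $n-3$.

\end{document}
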